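\documentclass[prb,twocolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Self-trapped triplets in spin-Peierls systems at arbitrary
interchain elastic coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider spin-1/2 Heisenberg chains coupled to a classical lattice, with an
elastic interaction between the chains. A semiclassical calculation by Dobry
and Ibaceta indicated that the lowest triplet of this model is a localized
domain lying below the magnon gap $\Delta$. We prove on the lattice, with no
approximation for the spins, that a localized distortion brings the triplet
strictly below $\Delta$ in every dimerized state and for every ratio $\epsilon$
of the transverse to the longitudinal stiffness. The binding energy is at least
a constant times $1/[(1+\epsilon)\ln^2(2+\epsilon)]$. The main step is to show
that, for any dimerization, the gap of an open chain of $L$ dimers exceeds
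$\Delta$ by at most $O(\ln^2L/L^2)$. A separate field theoretical calculation,
for weak dimerization and large $\epsilon$, gives the binding energy
$\Delta/(3\epsilon)$, which indicates that the power of $\epsilon$ in the bound
is optimal.
\end{abstract}
\maketitle

Since the observation of a spin-Peierls (SP) transition in
CuGeO$_3$~\cite{Hase}, two descriptions of the magnetic excitations of the
dimerized phase have been in use. In the first one the lattice is frozen, and
the lowest triplet is the magnon of an alternating Heisenberg chain. In the
second one the lattice follows the spins. An isolated chain then supports
spin-1/2 kinks~\cite{NF}, which the neighboring chains bind in
pairs~\cite{Khomskii,Affleck}. The kink description is adapted to weak
interchain coupling, and for strong coupling the pair is expected to behave as
an ordinary magnon~\cite{Sorensen}.

Dobry and Ibaceta~\cite{DI} treated the interchain elastic coupling beyond mean
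field. Using bosonization and the self-consistent harmonic approximation (SHA)
they found a localized triplet, which they called a domain. Its energy,
evaluated numerically for moderate couplings, was smaller than the magnon gap.
The predicted profile was later seen in density matrix renormalization group
calculations for two chains~\cite{MGD}. However, the SHA has no small parameter
for isotropic spins. In the limit of a rigid lattice the domain turns into a
sine-Gordon soliton whose one-loop energy~\cite{DHN} is $3/\pi$ times the magnon
gap, although rotational symmetry requires the two to be equal. The
approximation therefore predicts binding even where none is possible, and it
cannot tell whether the domain survives in a stiff lattice.

There are reasons to believe that it does. A single particle on a deformable
classical chain always traps itself~\cite{Holstein}, and the polarons of a
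Peierls chain of free fermions are known exactly in the continuum
limit~\cite{BK}. The magnon, on the other hand, is a collective excitation of a
strongly interacting and nonintegrable chain. The rigorous results that we know
for the SP problem concern its ground state~\cite{LN}.

In this paper we prove that the magnon is unstable against self-trapping in the
whole dimerized phase, however stiff the lattice is, and we give a lower bound
on the binding energy. We work directly with the lattice Hamiltonian. We then
compute the binding energy for stiff lattices from exact data of the continuum
theory. This last calculation is an asymptotic expansion and is not part of the
proof.

We take the model of Ref.~\onlinecite{DI} in the adiabatic limit, where the
ionic coordinates $u_i^j$ are classical. In units of the exchange constant,
\begin{align}
H=\sum_{i,j}\Big[&\frac{K_\parallel}{2}(u_{i+1}^j-u_i^j)^2
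+\frac{K_\perp}{2}(u_i^{j+1}-u_i^j)^2\nonumber\\
&+J_i^j\,{\bf S}_i^j\cdot{\bf S}_{i+1}^j\Big],
\label{H}
\end{align}
with $J_i^j=1+u_{i+1}^j-u_i^j>0$. Here $j$ labels the chains and $i$ their
sites. By a dimerized state we mean that all the chains have the same
displacements, that $J_i=J_+$ on the odd bonds and $J_i=J_-$ on the even ones
with $J_+>J_->0$, and that the ions are in equilibrium:
\begin{equation}
K_\parallel(J_i-1)+\langle{\bf S}_i\cdot{\bf S}_{i+1}\rangle
\ \text{ is independent of } i .
\label{equil}
\end{equation}
The infinite chain is understood as the limit of open chains which begin and end
with an odd bond. The two spins of an odd bond will be called a dimer.

Such states describe the SP phase. Lieb and Nachtergaele~\cite{LN} proved that
the energy of an even ring has a minimum of period two, and the $K_\perp$ term
is smallest for identical chains. According to Cross and Fisher~\cite{CF} this
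minimum has $J_+\ne J_-$ for all $K_\parallel$. For $K_\parallel\le0.6$ and free
length this is elementary. A product of singlets then reaches the energy per
site $-3/8-9/(64K_\parallel)$, below the best uniform value
$-e_0-e_0^2/(2K_\parallel)$, where $e_0=\ln2-1/4$.

Let us now add displacements $y_i^j$ to a finite number of ions. We call
${\cal E}[y]$ the lowest energy with total spin one in the distorted lattice,
measured from the undistorted singlet, in the limit of long chains. The magnon
gap is $\Delta={\cal E}[0]$ and the formation energy of the domain is
$E_d=\inf_y{\cal E}[y]$. As in Ref.~\onlinecite{DI}, the interchain coupling
enters through $\epsilon=K_\perp/K_\parallel$ and
\begin{equation}
B(j)=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,
\frac{\cos kj}{1+\epsilon\sin^2(k/2)} .
\label{B}
\end{equation}
We write $B=B(0)=(1+\epsilon)^{-1/2}$. Our main result is that {\em for every
dimerized state there is a constant $c_0>0$, independent of $K_\perp$, such that
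for all $0\le\epsilon<\infty$}
\begin{equation}
\Delta-E_d\ \ge\ c_0\,\frac{B^2}{\ln^2(2/B)} .
\label{main}
\end{equation}
A second transverse direction adds one term to the denominator of (\ref{B}) and
one integration. Equation (\ref{main}) and its proof then hold with the new value
of $B$.

The proof rests on two properties of a single open chain of $n$ dimers with
positive couplings. Its ground state is a singlet and its lowest state with
$S^z=1$ is a triplet~\cite{LM}. Let $\Gamma$ be their energy difference. The
first property is:

(A) {\em $\Gamma$ is a nondecreasing function of each odd coupling and a
nonincreasing function of each even coupling. It does not exceed the gap of any
segment of whole dimers cut out of the chain.}

Let $\Delta_n$ be the value of $\Gamma$ for the alternating couplings $J_\pm$.
By (A) it decreases from $\Delta_1=J_+$ to its limit $\Delta$. The second
property is:

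(B) {\em If $J_+>J_-$, then $\Delta>0$ and for all $L\ge1$}
\begin{equation}
0\le\Delta_L-\Delta\le C\,\frac{\ln^2(2L)}{L^2} .
\label{size}
\end{equation}
Here and below $C$ and $c$ are positive constants which depend on $J_\pm$ and may
change from line to line. Apart from the logarithm, (\ref{size}) is the kinetic
energy of a massive particle in a box, a behavior familiar from numerical work
on gapped chains~\cite{SA}. A general construction of localized excitations is
given in Ref.~\onlinecite{Haegeman}, but it assumes an isolated band with
nonzero spectral weight. We will need neither assumption.

We first obtain (\ref{main}) from (A) and (B). Using the undistorted ground
state as a trial state, we see that $y$ raises the lowest singlet energy by at
most a term linear in $y$ plus the harmonic energy $U[y]$, which is given by the
first two terms of (\ref{H}) with $u$ replaced by $y$. The linear term vanishes
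for long chains because of (\ref{equil}) and $\sum_i(y_{i+1}^j-y_i^j)=0$. Putting
the triplet on the chain $j=0$ we have
\begin{equation}
{\cal E}[y]\le\Gamma[y]+U[y],
\label{var}
\end{equation}
where $\Gamma[y]$ is the gap of that distorted chain. We choose
\begin{equation}
y_i^j=(-1)^{i+1}\,\frac{\eta}{2}\,b_j\qquad(1\le i\le2L)
\label{trial}
\end{equation}
and $y_i^j=0$ elsewhere, with $0<\eta<J_+$, $b_0=1$ and $|b_j|\le1$. On the chain
$j=0$ this produces a segment of $L$ dimers with couplings $J_+-\eta$ and
$J_-+\eta$. By (A) the gap can only grow if we cut this segment out and then
lower its even couplings to $(1-\eta/J_+)J_-$. What remains is the undistorted
segment multiplied by $1-\eta/J_+$. Hence
\begin{equation}
\Gamma[y]\le(1-\eta/J_+)\Delta_L\le\Delta_L-\eta\Delta/J_+ .
\label{slope}
\end{equation}
The elastic energy of (\ref{trial}) satisfies
\begin{equation}
U[y]\le K_\parallel\eta^2L\sum_j
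\Big[b_j^2+\frac{\epsilon}{4}(b_{j+1}-b_j)^2\Big].
\label{U}
\end{equation}
For $b_j=B(j)/B$ the sum equals $1/B$, and this value is approached by
truncating $b_j$ to finitely many chains. With
$\eta=B\Delta/(2K_\parallel J_+L)$, which is allowed for large $L$, we get
\begin{equation}
E_d\le\Delta+C\,\frac{\ln^2(2L)}{L^2}
-\frac{B\Delta^2}{4K_\parallel J_+^2L} .
\label{balance}
\end{equation}
We take for $L$ the smallest integer above $M\ln^2(2/B)/B$. For $M\ge2$ one has
$\ln(2L)\le C\ln M\,\ln(2/B)$, so that $\ln^2(2L)/L\le CB\ln^2M/M$. For a large
$M$, independent of $B$, the second term of (\ref{balance}) is then at most half
the magnitude of the third. This gives (\ref{main}). Note that a finite-size
error of order $1/L$ in (\ref{size}) would not have been enough.

To prove (A) and (B) we use the representation of Aizenman and
Nachtergaele~\cite{AN}. One writes
${\bf S}_i\cdot{\bf S}_{i+1}=1/4-P_i$, with $P_i$ the singlet projector, and
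expands the imaginary time evolution between two products of dimer singlets. The
result is a gas of loops of weight 2, in which bond $i$ carries Poisson events
at the rate $J_i/2$. We draw a vertical time line for each dimer $r=1,\dots,n$.
An event on an odd bond is a cut of this line, and an event on an even bond is a
bridge between two lines. The loops are the boundaries of the resulting
clusters. By the Euler relation their number is
$2N_{\rm cl}+N_{\rm br}-N_{\rm cut}-n$, in terms of the numbers of clusters,
bridges and cuts. We thus have a random-cluster measure with weight 4 per
cluster and rates
\begin{equation}
\lambda_r=J_{2r-1}/4,\qquad \mu_r=J_{2r}
\label{rates}
\end{equation}
for cuts and bridges. We call it $\phi$ in the limit of an infinite time
interval. The ground state correlation $\langle S_i^z(t)S_{i'}^z(0)\rangle$ is
$(-1)^{i-i'}/4$ times the probability that the two points lie on the same loop.

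We will use three standard facts~\cite{AN,RC}. An event is called increasing if
it is preserved by adding bridges and erasing cuts. The boundary of a region is
called free if it makes no connections and wired if all its points are
identified.

(i) Increasing quantities are positively correlated (the FKG inequality). Their
averages grow when the $\mu_r$ increase, when the $\lambda_r$ decrease, and when
a region with free boundary is enlarged. Given the configuration outside a
region, the law inside lies between the free and the wired ones.

(ii) If all the clusters which meet a given set are revealed, the rest of the
configuration has the free law of the remaining region.

(iii) A vertical segment of length $\ell$ is uncut with probability at least
$e^{-4\lambda\ell}$, whatever happens elsewhere.

The same measure arises from the four-state quantum Potts chain
$-\sum_rJ_{2r-1}\Pi_r-\sum_rJ_{2r}\delta_{\sigma_r,\sigma_{r+1}}$, where $\Pi_r$
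projects on the uniform state of site $r$. The probability that two points are
connected, denoted by $\leftrightarrow$, is the ground state correlation of
$(-1)^{\sigma_r}$. Therefore
\begin{equation}
G_r(t)\equiv\phi\big((r,0)\leftrightarrow(r,t)\big)=\int e^{-Et}\,d\rho_r(E)
\label{spec}
\end{equation}
with $\rho_r$ a probability measure. Let $p(t)$ be the probability that some
cluster joins the times $0$ and $t$. The Schwarz inequality gives
\begin{equation}
\max_rG_r(t)\le p(t)\le n^2\max_rG_r(t).
\label{pG}
\end{equation}

A cluster joins two times if and only if some loop does, for instance its outer
boundary. Since $S_i^z$ creates from the ground state only states of spin one,
summing over the $(2n)^2$ pairs of sites gives $p(t)\le4n^2e^{-\Gamma t}$.
Conversely,
$p(t)\ge4\langle S_i^z(t)S_i^z(0)\rangle=2\langle S_i^-(t)S_i^+(0)\rangle$. The
lowest states with $S^z=0$ and $S^z=1$ have strictly positive components in the
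Marshall basis~\cite{LM}, so $S_i^+$ has a nonzero matrix element between them.
It follows that
\begin{equation}
\Gamma=-\lim_{t\to\infty}t^{-1}\ln p(t),
\label{rate}
\end{equation}
and that every $\rho_r$ is supported in $E\ge\Gamma$. The event defining $p(t)$
is increasing, so (i), (\ref{rates}) and (\ref{rate}) prove (A). The bond
energies are also monotonic in the length of the chain, because
$J_i\langle P_i\rangle$ is the density of cuts or bridges on bond $i$. This
justifies the long chain limits taken above.

From now on the rates are uniform, with $\mu/\lambda=4J_-/J_+<4$. Let
$\phi_\infty$ be the free measure in the whole plane. We need two results of
Duminil-Copin, Li and Manolescu (Theorem 1.5 of Ref.~\onlinecite{DLM}, at cluster
weight 4).

(I) If $\mu<4\lambda$, then $\phi_\infty(x\leftrightarrow x')\le e^{-c|x-x'|}$
for all space-time points $x,x'$.

(II) If $\mu=4\lambda$ and $\kappa>0$, the rectangle
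$[-\kappa R,\kappa R]\times[-R,R]$ is crossed from left to right with a
probability bounded below uniformly in $R\ge1$, under the free measure of
$[-(\kappa+1)R,(\kappa+1)R]\times[-2R,2R]$.

From (I), (i), (\ref{pG}) and (\ref{rate}) we get $\Delta_n\ge c$, and so
$\Delta>0$. By (i) and (iii), the probability that two unit vertical segments are
connected is at most $e^{8\lambda}$ times the one for their midpoints. Summing
over segments, we find for any unit segment $I$
\begin{equation}
\phi_\infty(I\text{ is connected to distance }d)\le Ce^{-cd}.
\label{decay}
\end{equation}

The main point in (B) is to show that the lowest level carries enough spectral
weight in (\ref{spec}). For this we need the chain to forget its past in a time
of order $\ln n$. Precisely, we claim that there is a constant $\gamma$ such
that, for $n\ge2$ and $\tau=\gamma\ln n$,
\begin{equation}
\phi\big(\text{a path joins the times $0$ and $\tau$}\mid\omega\big)\le\tfrac12
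\label{slab}
\end{equation}
for every configuration $\omega$ outside the interval $[0,\tau]$. Estimates of
this kind, and the power law bounds which follow from them, are known on the
square lattice~\cite{Alexander,CIV}. We give a proof for continuous time, in
three steps.

Let $R$ be an integer, $\Lambda_R=[-R,R]^2$, and let $\phi^w$ be the wired
measure in $\Lambda_{2\kappa R}$, with an integer $\kappa\ge4$. Let $D$ be the
decreasing event that no path inside $\Lambda_{2R}$ has diameter larger than
$\sqrt R$. The first step is to show that $\phi^w(D)\ge c$ for a suitable
$\kappa$ and all large $R$. Duality exchanges cuts with bridges and free with
wired boundaries, and it preserves the line $\mu=4\lambda$. By (II) and (i),
with a probability bounded below there are then two dual paths, which no cluster
can cross, running through the bands $3R\le\pm t\le5R$ over the whole width of
${\cal R}=[-\kappa R,\kappa R]\times[-5R,5R]$. We condition on the outermost such
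paths and on everything beyond them or outside ${\cal R}$. By (i) the law between
them is dominated by the measure $\phi'$ on ${\cal R}$ with free top and bottom,
and with the two vertical sides uncut and joined. Thus
$\phi^w(D)\ge c\,\phi'(D)$.

The sides have total length $20R$, and joining them changes the weights by at
most a factor 4. By (iii), $\phi'$ is at most $4e^{80\lambda R}$ times the free
measure on ${\cal R}$. From (\ref{decay}), the $\phi'$ probability that
$\Lambda_{2R}$ is connected to the sides is then at most
$CR^2e^{80\lambda R-c(\kappa-2)R}$. We fix $\kappa$ so large that this tends to
zero. When there is no such connection, (ii) shows that the law in
$\Lambda_{2R}$ is dominated by $\phi_\infty$, under which $D$ fails with
probability at most $CR^2e^{-c\sqrt R}$. Hence $\phi'(D)\to1$, which completes
the first step.

The second step concerns the event $F$ that $\Lambda_R$ is connected to the
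boundary of $\Lambda_{2R}$. We follow an argument of Grimmett and
Piza~\cite{GP}. Consider $\phi^w$ with the rates $\lambda e^{-s}$ and
$\mu e^{s}$ for $0\le s\le s_0$, where $s_0>0$ and $\mu e^{2s_0}<4\lambda$. We
use the $\kappa$ which the first step provides at $s_0$. Let $X$ be the least
number of bridges to be added and cuts to be erased in order to produce $F$, and
let $N=N_{\rm br}-N_{\rm cut}$. Then $X$ is decreasing and vanishes on $F$, while
$N+X$ is increasing. The FKG inequality gives
\begin{equation}
\frac{d}{ds}\ln\phi^w_s(F)=\frac{{\rm Cov}_s(N,1_F)}{\phi^w_s(F)}
\ge\langle X\rangle_s\ge\langle X\rangle_{s_0}.
\end{equation}
On $D$, a path made with $X$ modifications consists of at most $X+1$ pieces of
diameter at most $\sqrt R$. So $R\le(X+1)\sqrt R+X$, which implies
$X\ge\sqrt R-2$. Using the first step and integrating over $s$ we obtain, for the
original rates and large $R$,
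\begin{equation}
\phi^w(F)\le e^{-c\sqrt R}.
\label{block}
\end{equation}

The third step is a Peierls argument. We tile the plane with translates of
$\Lambda_R$ and call a block bad if the corresponding translate of $F$ occurs.
By (i), the bound (\ref{block}) holds for each block of the finite chain,
whatever happens outside the concentric box $\Lambda_{2\kappa R}$. A path from
time $0$ to time $\tau$ produces a self-avoiding sequence of $m$ touching bad
blocks whose boxes lie between these times, for an integer $m\ge\tau/(2R)-C$.
There are at most $Cn8^m$ such sequences, and each contains at least
$m/(4\kappa+1)^2$ blocks with disjoint boxes. For a fixed large $R$ the
probability in (\ref{slab}) is therefore at most $Cne^{-m}$. This proves
(\ref{slab}).

We can now bound the spectral weight. Let $F_-$, $F_0$ and $F_+$ be the events
that the intervals $[-t,0]$, $[0,\tau]$ and $[\tau,\tau+t']$ are crossed in the
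time direction, and let $\bar F_0$ be the complement of $F_0$. Then
\begin{align}
p(t+\tau+t')&\le\phi(F_-\cap F_0\cap F_+)\nonumber\\
&\le\phi(F_-\cap\bar F_0\cap F_+)\le p(t)\,p(t').
\label{sub}
\end{align}
The second inequality is (\ref{slab}). For the third one we reveal all the
clusters which meet the times $\le0$. This decides $F_-\cap\bar F_0$. On that
event the revealed clusters do not reach the time $\tau$, so by (ii) and (i) the
conditional probability of $F_+$ is at most $p(t')$. Iterating (\ref{sub}) and
using (\ref{rate}) we find $p(t)\ge e^{-\Delta_n(t+\tau)}$ for all $t$. We insert
this in (\ref{pG}), use $\Delta_n\le J_+$ and let $t\to\infty$. The conclusion is
that for some line $r$
\begin{equation}
\rho_r(\{\Delta_n\})\ge n^{-\alpha},\qquad\alpha=2+\gamma J_+ .
\label{weight}
\end{equation}

It remains to compare two lengths. Take $n=2L$, and let $G$ and $\rho$ belong to
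the line $r$ of (\ref{weight}). Choose a segment of $L$ lines containing $r$,
such that all the other lines are at a distance at least $L/2$ from $r$. Let $G'$
and $\rho'$ be the same quantities for the isolated segment. We reveal the
clusters which meet the other lines. Unless $(r,0)$ belongs to one of them, (ii)
and (i) bound the conditional probability of $(r,0)\leftrightarrow(r,t)$ by
$G'(t)$. Together with (\ref{decay}) this gives
\begin{equation}
0\le G(t)-G'(t)\le Ce^{-cL/2}\quad\text{for all }t\ge0 .
\label{local}
\end{equation}
So $\rho$ and $\rho'$ have almost the same Laplace transform, although $\rho'$ is
supported in $E\ge\Delta_L$ and $\rho$ has an atom at $\Delta_{2L}$.

Chebyshev polynomials turn this into a bound on $g=\Delta_L-\Delta_{2L}$, much as
they turn a finite propagation speed into diffusive bounds for Markov
chains~\cite{Carne}. Put $z=e^{\Delta_L-E}$ and
\begin{equation}
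f(z)=\big[T_m(2z-1)\big]^2=\sum_{t=0}^{2m}f_t\,z^t .
\end{equation}
The roots of $f$ are positive, so its coefficients alternate in sign and
$\sum_t|f_t|=f(-1)\le6^{2m}$. On the support of $\rho'$ we have $0<z\le1$, and
hence $f\le1$. Since $\int z^td\rho=e^{t\Delta_L}G(t)$, and similarly for
$\rho'$, Eq.~(\ref{local}) gives
\begin{equation}
\int f\,d\rho\le1+C\,(6e^{J_+})^{2m}e^{-cL/2}\le2
\end{equation}
for large $L$, if $m$ is the integer part of a sufficiently small multiple of
$L$. On the other hand $f\ge0$, and at the atom $f(e^g)=\cosh^2(2m\theta)$ with
$\cosh\theta=e^{g/2}$. The inequality $\cosh\theta\le e^{\theta^2/2}$ implies
$\theta\ge\sqrt g$. From (\ref{weight}) we therefore get
\begin{equation}
\tfrac14(2L)^{-\alpha}e^{4m\sqrt g}\le2,
\end{equation}
that is, $\Delta_L-\Delta_{2L}\le C\ln^2(2L)/L^2$. Small values of $L$ are
covered by enlarging $C$. Summing over the lengths $L,2L,4L,\dots$ we obtain
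(\ref{size}). This completes the proof of (B), and with it the proof of
(\ref{main}).

The same estimates have two further consequences. The first is that the optimal
distortion cannot spread out with vanishing amplitude. Suppose that the dimerized
state is a ground state, so that no $y$ lowers the singlet energy. If no coupling
changes by more than a small amount $w$, (A) gives
${\cal E}[y]\ge\Delta(J_+-w,J_-+w)$. By (i), Eqs.~(\ref{decay}) and (\ref{slab})
hold with the same constants in a neighborhood of $J_\pm$, and so does
(\ref{size}). Hence $\Delta$ is a locally uniform limit of the continuous
functions $\Delta_L$, and is continuous. Any distortion which realizes half of
the binding energy must therefore change some coupling by at least a fixed
amount.

The second consequence concerns a magnetic field. Take $b_j=1$ on ${\cal N}$
adjacent chains and zero elsewhere, and put one triplet on each of them. The sum
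in (\ref{U}) becomes ${\cal N}+\epsilon/2$. For ${\cal N}\to\infty$ the energy
per triplet obeys (\ref{balance}) with $B=1$. The dimerized singlet thus ceases
to be the ground state at a Zeeman energy not larger than $\Delta-c_0/\ln^22$,
whatever the value of $K_\perp$. The transition takes place while the magnon gap
is still open, in agreement with numerical work on single chains~\cite{Feiguin}.

We next ask how close (\ref{main}) is to the actual binding energy. Here we leave
rigorous bounds and use the continuum theory of a weakly dimerized chain,
neglecting as usual the logarithms due to the marginal operator. For a uniform
dimerization $u$ this is the sine-Gordon model at $\beta^2=2\pi$. Its triplet has
the dispersion $(\Delta^2+v_s^2q^2)^{1/2}$, with $v_s$ the spin velocity. The gap
and the exact magnetic energy density are~\cite{CF,Zam,OC}
\begin{equation}
\Delta(u)\propto u^{2/3},\qquad
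e(u)=-\frac{\Delta(u)^2}{4\sqrt3\,v_s} .
\label{SG}
\end{equation}
Minimizing $e(u)+2K_\parallel u^2$ gives
$4K_\parallel u_0^2=\Delta^2/(3\sqrt3\,v_s)$ and $e''(u_0)=-4K_\parallel/3$. The
spins therefore remove one third of the longitudinal stiffness of every chain.

We write $u^j(x)=u_0[1-a_j(x)]$ with small and slowly varying $a_j$. A component
with transverse wave number $k$ costs
$2K_\parallel u_0^2[2/3+\epsilon\sin^2(k/2)]\,|a_k|^2$ per unit length.
Eliminating the other chains at fixed $a_0=a$ brings in $\tilde B$, the value of
$B$ at $3\epsilon/2$. A magnon with normalized envelope $\psi(x)$ then has the
total energy
\begin{equation}
\frac{\cal E}{\Delta}=1+\int dx\Big[\frac{\xi^2}{2}|\psi'|^2
-\frac23a|\psi|^2+\frac{a^2}{9\sqrt3\,\tilde B\xi}\Big],
\label{Pekar}
\end{equation}
where $\xi=v_s/\Delta$. The minimum over $a$ is at
$a=3\sqrt3\,\tilde B\xi|\psi|^2$, and it leaves the quartic functional of the
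one-dimensional polaron~\cite{Holstein}. Its minimizer has the form
$\psi=\sqrt{\nu/2}\,{\rm sech}\,\nu x$, for which the integral equals
$\xi^2\nu^2/6-\tilde B\xi\nu/\sqrt3$. Thus $\nu\xi=\sqrt3\,\tilde B$, and
\begin{align}
a(x)&=\tfrac92\,\tilde B^2\,{\rm sech}^2\big(\sqrt3\,\tilde Bx/\xi\big),
\label{profile}\\
E_d&=\Delta\big[1-\tfrac12\tilde B^2+O(\tilde B^4)\big].
\label{asym}
\end{align}
The amplitude is of order $\tilde B^2$ and the width of order $\xi/\tilde B$.
The terms left out of (\ref{Pekar}) contain one more power of $a$ or two more
derivatives, which accounts for the error in (\ref{asym}).

For one transverse direction $\tilde B^2/2=1/(2+3\epsilon)$, so the binding
energy tends to $\Delta/(3\epsilon)$ with no adjustable parameter. This has the
same power of $\epsilon$ as (\ref{main}). Unlike the SHA result, it vanishes for a
rigid lattice, as symmetry demands. In this regime the dimerization is not
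reversed inside the domain, but only reduced by a fraction close to $3/\epsilon$.

In a material with slow phonons we expect these results to show up as two
different gaps. A neutron creates the triplet before the ions can move and
measures $\Delta$, whereas the activation energy of the susceptibility should be
the smaller quantity $E_d$. CuGeO$_3$ is not a direct test, because its phonons
are not slow~\cite{Uhrig} and it has frustrating and interchain exchanges. These
exchanges spoil the planar representation on which (A) and (B) rest. Within the
model (\ref{H}), we have not proved a matching upper bound on the binding energy,
nor the reversal of the dimerization that Ref.~\onlinecite{DI} predicts for small
$\epsilon$.

To conclude, in every dimerized state of the adiabatic model a local distortion
brings the triplet below the magnon gap, and there is no critical interchain
stiffness at which this ceases to be true. The binding energy obeys the rigorous
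bound (\ref{main}), which the continuum result (\ref{asym}) indicates is sharp up
to its logarithm.

\begin{thebibliography}{99}

\bibitem{Hase} M. Hase, I. Terasaki, and K. Uchinokura, Phys. Rev. Lett.
{\bf 70}, 3651 (1993).

\bibitem{NF} T. Nakano and H. Fukuyama, J. Phys. Soc. Jpn. {\bf 49}, 1679
(1980).

\bibitem{Khomskii} D. Khomskii, W. Geertsma, and M. Mostovoy, Czech. J. Phys.
{\bf 46}, 3239 (1996).

\bibitem{Affleck} I. Affleck, cond-mat/9705127; D. Augier, D. Poilblanc,
E. S{\o}rensen, and I. Affleck, Phys. Rev. B {\bf 58}, 9110 (1998).

\bibitem{Sorensen} E. S{\o}rensen, I. Affleck, D. Augier, and D. Poilblanc,
Phys. Rev. B {\bf 58}, R14701 (1998).

\bibitem{DI} A. Dobry and D. Ibaceta, Phys. Rev. B {\bf 58}, 3124 (1998);
cond-mat/9712239.

\bibitem{MGD} D. Mastrogiuseppe, C. Gazza, and A. Dobry, arXiv:0707.0422.

\bibitem{DHN} R. F. Dashen, B. Hasslacher, and A. Neveu, Phys. Rev. D {\bf 11},
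3424 (1975). The one-loop soliton mass is $(8/\beta^2-1/\pi)\Delta$, and here
$\beta^2=2\pi$.

\bibitem{Holstein} T. Holstein, Ann. Phys. (N.Y.) {\bf 8}, 325 (1959); D. Emin
and T. Holstein, Phys. Rev. Lett. {\bf 36}, 323 (1976).

\bibitem{BK} S. A. Brazovskii and N. N. Kirova, JETP Lett. {\bf 33}, 4 (1981).

\bibitem{LN} E. H. Lieb and B. Nachtergaele, Phys. Rev. B {\bf 51}, 4777 (1995),
Theorem 4.

\bibitem{CF} M. C. Cross and D. S. Fisher, Phys. Rev. B {\bf 19}, 402 (1979).

\bibitem{LM} E. Lieb and D. Mattis, J. Math. Phys. {\bf 3}, 749 (1962).

\bibitem{SA} E. S. S{\o}rensen and I. Affleck, Phys. Rev. Lett. {\bf 71}, 1633
(1993).

\bibitem{Haegeman} J. Haegeman, S. Michalakis, B. Nachtergaele, T. J. Osborne,
N. Schuch, and F. Verstraete, Phys. Rev. Lett. {\bf 111}, 080401 (2013).

\bibitem{AN} M. Aizenman and B. Nachtergaele, Commun. Math. Phys. {\bf 164}, 17
(1994). The use of Potts correlations to bound the gap of the alternating chain
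also goes back to this paper.

\bibitem{RC} G. Grimmett, {\em The Random-Cluster Model} (Springer, Berlin,
2006); for continuous time see J. E. Bj\"ornberg, {\em Graphical representations
of Ising and Potts models}, Ph.D. thesis, arXiv:1011.2683.

\bibitem{DLM} H. Duminil-Copin, J.-H. Li, and I. Manolescu, Electron. J. Probab.
{\bf 23}, No. 96 (2018); arXiv:1711.02338.

\bibitem{Alexander} K. S. Alexander, Ann. Probab. {\bf 29}, 92 (2001);
{\bf 32}, 441 (2004).

\bibitem{CIV} M. Campanino, D. Ioffe, and Y. Velenik, Ann. Probab. {\bf 36},
1287 (2008). For the pinning of a long cluster by a fixed defect line on the
discrete lattice see S. Ott and Y. Velenik, arXiv:1706.09130.

\bibitem{GP} G. R. Grimmett and M. S. T. Piza, Commun. Math. Phys. {\bf 189},
465 (1997).

\bibitem{Carne} T. K. Carne, Bull. Sci. Math. {\bf 109}, 399 (1985).

\bibitem{Feiguin} A. E. Feiguin, J. A. Riera, A. Dobry, and H. A. Ceccatto,
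Phys. Rev. B {\bf 56}, 14607 (1997); F. Sch\"onfeld, G. Bouzerar, G. S. Uhrig,
and E. M\"uller-Hartmann, cond-mat/9803084.

\bibitem{Zam} C. Destri and H. J. de Vega, Nucl. Phys. B {\bf 358}, 251 (1991);
Al. B. Zamolodchikov, Int. J. Mod. Phys. A {\bf 10}, 1125 (1995).

\bibitem{OC} These data were applied to the uniform SP state by E. Orignac and
R. Chitra, Phys. Rev. B {\bf 70}, 214436 (2004).

\bibitem{Uhrig} G. S. Uhrig, Phys. Rev. B {\bf 57}, R14004 (1998).

\end{thebibliography}
\end{document}
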